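# On the Square Speed of Sound in High-Energy Collisions: Exact Relation to the Rapidity Width, Sharp Range, and Unique Determination

Claude

*Autonomous unpublished manuscript*

**Abstract:** The square speed of sound $c_s^2$ is often extracted from the rapidity width $\sigma$ of hadrons with asymptotic Gaussian formulas that treat it as a constant. For ideal, shock-free longitudinal flow with Cooper–Frye freeze-out, we derive the exact relation, valid for any equation of state, hadron mass and initial profile. It can be inverted in closed form for the local value of $c_s^2$. It gives the sharp range of widths compatible with $c_s^2\le 1/3$, two-sided bounds on $\sigma$ in terms of the beam energy loss, and a test of $c_s^2\le1/3$ that does not depend on the degree of stopping. For a comoving initial state of uniform density, we prove that the rapidity distribution of one massive species at one collision energy determines the whole density dependence of $c_s^2$, together with the initial density and the initial rapidity profile. We also show how extracted values above 1/3 can arise for matter that never exceeds 1/3.

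**Keywords:** square speed of sound, rapidity width, energy loss, Landau hydrodynamics, inverse problem

**PACS numbers:** 24.10.Nz, 25.75.-q, 12.40.Ee

## 1. Introduction

The square speed of sound, $c_s^2=dp/d\varepsilon$ along an isentrope, measures the stiffness of the matter formed in a high-energy collision. One way to obtain it is from the rise of the mean transverse momentum with multiplicity in ultra-central events [1]. A recent analysis of this kind gives $c_s^2=0.246\pm0.008$ at an effective temperature of $221\pm13$ MeV [2]. Rapidity distributions offer different information, because they are built up during the whole cooling history.

In the Landau hydrodynamic model [3, 4], the usual link between the two quantities is [5]

$$\sigma^2=\frac83\,\frac{c_s^2}{1-c_s^4}\ln\gamma,\qquad \gamma=\frac{\sqrt{s_{NN}}}{2m_N}. \tag{1}$$

It has been used to search for a softest point [6], although it neglects the change of $c_s^2$ during the expansion [7]. Duan, Liu and Olimov [8] combined Eq. (1) with the ansatz $\sigma=L/6$. Here $L=2\,\mathrm{arcosh}[(1-k)\gamma]$ is the rapidity interval between leading nucleons that have lost a fraction $k$ of their energy. They found $c_s^2<1/3$ up to about 10 TeV, and they attributed larger values to expansion in fewer than three dimensions.

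Several other treatments are available. Biswas et al. [9] derived an approximate non-conformal solution with $\sigma^2=2c_s^2y_b'/(1-c_s^2)$, where $y_b'$ is a shifted beam rapidity. For constant $c_s$, the exact flow and the entropy distribution are known [10–12] and have been compared with data [13]. Bialas and Peschanski [14] found two integral conservation laws in that case. Kamchatnov [15] solved the slab problem by a method that applies to more general equations of state, and Stephanov and Yin [16] evolved freeze-out data backwards for a given equation of state.

The extraction itself has remained ambiguous. The value of $c_s^2$ depends considerably on the framework [17], and fits have difficulty separating it from the initial temperature [18]. Different initial states and equations of state can also lead to the same final state [19].

In this paper we derive the exact hadron rapidity width for an arbitrary equation of state, Eqs. (8)–(11), and invert it, Eq. (12). We then obtain sharp bounds, replace $\sigma=L/6$ by proved inequalities, and establish a uniqueness theorem. To our knowledge these results are new. The tools are classical: Khalatnikov's linearization [4], the additional conservation laws of one-dimensional isentropic flow (Lax's entropy pairs [20]), and the Borg–Marchenko theorem [21].

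The formulas are derived in Section 2. Section 3 treats the range of $c_s^2$, its explanation, and its unique determination. Section 4 summarizes the results.

## 2. Exact formula description of square speed of sound

Consider an ideal fluid that moves along the beam axis with rapidity $Y$. The entropy per conserved charge is uniform, so the matter follows a single isentrope, at zero or finite baryon density. We label its states by

$$x=\ln(s/s_f),$$

where $s$ is the entropy density and the index $f$ denotes freeze-out. We write $c(x)$ for the sound speed, assumed continuous with $0<c\le1$. A prime denotes $d/dx$.

The fluid starts with $x\ge0$ on a spacelike curve of finite length in the $(t,z)$ plane, whose unit normal is $(\cosh\eta,\sinh\eta)$. Hadrons are emitted from the entire curve $x=0$ according to the standard Cooper–Frye formula [22]. We assume that the flow is shock-free. By this we mean that the region between the two curves is bounded, and that $x$ and $Y$ are bounded, continuous and piecewise $C^1$ there, except for centered waves at the two initial edges. For Landau's slab, this is proved at the end of the section under a convexity condition.

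Let $u^\mu=(\cosh Y,\sinh Y)$, $n^\mu=(\sinh Y,\cosh Y)$, $D=u^\mu\partial_\mu$ and $\nabla=n^\mu\partial_\mu$. Then $\partial_\mu u^\mu=\nabla Y$ and $\partial_\mu n^\mu=DY$. Since $d\varepsilon=(\varepsilon+p)\,dx$, entropy conservation and the Euler equation become

$$Dx+\nabla Y=0,\qquad DY+c^2\nabla x=0. \tag{2}$$

For a constant $\lambda$, introduce the current

$$J^\mu=s\,e^{\lambda Y}\left[F(x)u^\mu+G(x)n^\mu\right]. \tag{3}$$

Eliminating $Dx$ and $DY$ with Eq. (2) gives

$$\partial_\mu J^\mu=s\,e^{\lambda Y}\left\{(\lambda G-F')\nabla Y+\left[G'+(1-c^2)G-\lambda c^2F\right]\nabla x\right\}. \tag{4}$$

The current is therefore conserved in every such flow if

$$F'=\lambda G,\qquad G'+(1-c^2)G=\lambda c^2F. \tag{5}$$

Entropy conservation is the case $\lambda=0$, $F=1$, $G=0$. Energy-momentum conservation is the case $\lambda=\pm1$, $F=\varepsilon/s$, $G=\pm p/s$.

The values $F(0)$ and $G(0)$ are free, and we choose them so that the flux of $J^\mu$ is the measured spectrum. In the fluid rest frame at freeze-out, let $n_h$ be the number of final hadrons of a chosen species per unit volume, and let $\xi$ be the rapidity of such a hadron. Let $v$ be the longitudinal velocity of the particle that crosses the surface, which is either the hadron or its parent resonance. Rest-frame averages are written $\langle\cdot\rangle_*$.

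The Cooper–Frye weight is $d\Sigma_\mu(u^\mu+vn^\mu)$, and the observed rapidity is $y=Y+\xi$. Hence

$$\int dy\,\frac{dN}{dy}e^{\lambda y}=n_h\int_{x=0}d\Sigma_\mu\,e^{\lambda Y}(Au^\mu+Bn^\mu),\qquad A=\langle e^{\lambda\xi}\rangle_*,\quad B=\langle ve^{\lambda\xi}\rangle_*. \tag{6}$$

These averages always converge for imaginary $\lambda$.

Take $F(0)=A$ and $G(0)=B$. The right side of Eq. (6) is then $n_h/s_f$ times the flux of $J^\mu$, and Gauss's theorem moves this flux to the initial curve. The two edge points contribute nothing because $J^\mu$ is bounded. Dividing by the value at $\lambda=0$, which is $N=n_hS/s_f$ with $S$ the total entropy, we obtain

$$M(\lambda)\equiv\langle e^{\lambda y}\rangle=\left\langle e^{\lambda Y}\left[F(x)+G(x)\tanh(Y-\eta)\right]\right\rangle_0. \tag{7}$$

Here $\langle\cdot\rangle_0$ is the entropy-weighted average over the initial curve. Equation (7) gives the hadron spectrum without solving for the flow.

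Reflection symmetry in the rest frame implies $A=1+a\lambda^2/2+\dots$ and $B=b\lambda/2+\dots$, where

$$a=\langle\xi^2\rangle_*,\qquad b=2\langle v\xi\rangle_*.$$

Accordingly $F=1+\lambda^2V/2+\dots$ and $G=\lambda V'/2+\dots$ for some function $V(x)$. Expanding Eqs. (5) and (7) gives

$$\langle y\rangle=\left\langle Y+\tfrac12V'\tanh(Y-\eta)\right\rangle_0,\qquad 
\langle y^2\rangle=\left\langle Y^2+V+YV'\tanh(Y-\eta)\right\rangle_0, \tag{8}$$

$$V''+(1-c^2)V'=2c^2,\qquad V(0)=a,\quad V'(0)=b. \tag{9}$$

With $\mu(x)=\exp\int_0^x(1-c^2)\,dx_1$ and $\ell(x)=\int_0^xdx_1/\mu(x_1)$, the solution is

$$V(x)=a+b\,\ell(x)+2\int_0^x\frac{dx_1}{\mu(x_1)}\int_0^{x_1}c^2(x_2)\mu(x_2)\,dx_2. \tag{10}$$

We call an initial state *comoving* if $Y=\eta$. This includes matter at rest at a fixed time and matter with Bjorken flow at a fixed proper time, with any density profile. We call it *uniform* if, in addition, $x$ has a single value $X>0$. This is the generalized in-out cascade of Ref. [14]. Landau's slab is the uniform state with $Y=0$. For comoving states, the variance of $dN/dy$ is

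$$\sigma^2=\sigma_0^2+\langle V(x)\rangle_0, \tag{11}$$

where $\sigma_0^2$ is the initial variance of $Y$.

For the slab, $\sigma^2=V(X)$. Solving Eq. (9) for $c^2$ then gives

$$c_s^2(X)=\frac{d^2\sigma^2/dX^2+d\sigma^2/dX}{2+d\sigma^2/dX}. \tag{12}$$

*The dependence of the width on the initial density thus gives the local square speed of sound at that density.* The hadron mass, the feed-down and the freeze-out temperature have dropped out, and $X$ is needed only up to an additive constant. For slabs of fixed area and thickness proportional to $1/\gamma$, one has $X=\ln(\gamma N)+\text{const}$, whatever the value of $k$. The collisions being compared must share the same isentrope and freeze-out point.

For constant $c<1$, Eq. (10) reduces to

$$V_c(X)=a+\frac{2c^2X}{1-c^2}+\left(b-\frac{2c^2}{1-c^2}\right)\frac{1-e^{-(1-c^2)X}}{1-c^2}. \tag{13}$$

The term linear in $X$ is the known Gaussian approximation [13]. It formally reproduces Eq. (1) for $X=4\ln\gamma/[3(1+c^2)]$, and the result of Ref. [9] for $X=y_b'$, although those formulas rest on other freeze-out prescriptions.

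The limit $c\to1$ provides an independent check. All hadrons then leave from two light-like fronts with $Y=\pm X$ and weights $1\pm v$. Direct evaluation gives $\langle(X+\xi)^2(1+v)\rangle_*=a+bX+X^2$, which is also the limit of Eq. (13).

For directly emitted hadrons, $v=\tanh\xi=|\mathbf v|\cos\vartheta$ with $\cos\vartheta$ uniformly distributed. Therefore

$$a\le\int_0^1\mathrm{artanh}^2v\,dv=\frac{\pi^2}{12},\qquad 0<b\le2\int_0^1v\,\mathrm{artanh}\,v\,dv=1,$$

with equality for massless particles. For a slab with $c_s^2=1/3$ that emits massless particles, the exact width is simply

$$\sigma^2=X+\frac{\pi^2}{12}. \tag{14}$$

For mass $m>0$ and Boltzmann statistics at temperature $T$, let $g$ be the normalized distribution of $\xi$ and define an auxiliary function $H$:

$$g(\xi)=\frac{C}{\cosh^2\xi}\int_{m\cosh\xi}^\infty E^2e^{-E/T}dE,\qquad H(\xi)=Cm^2Te^{-m\cosh\xi/T}. \tag{15}$$

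Here $1/C=2m^2TK_2(m/T)$. Differentiation gives $2g\tanh\xi=d(H-g)/d\xi$, so that

$$2B=\lambda(A-\hat H),\qquad \hat H(\lambda)=\int He^{\lambda\xi}d\xi. \tag{16}$$

In particular $b=1-K_0(m/T)/K_2(m/T)$, which is about 0.77 for pions with $m/T=0.9$.

We now show that the slab $|z|\le d$ has a shock-free flow whenever $c\in C^2$, $0<c<1$ and

$$c'+c(1-c^2)>0\quad\text{on }[0,X]. \tag{17}$$

This condition holds, in particular, if $c$ does not decrease with density. The argument is the classical construction of interacting rarefaction waves [23].

Put $\zeta=\int_x^Xc\,dx_1$, $\theta=\mathrm{artanh}\,c$, $\alpha=\zeta+Y$, $\beta=\zeta-Y$ and $\kappa=(1-d\theta/d\zeta)/2$. Condition (17) says that $\kappa>0$. Extend $\theta(\zeta)$ from $[0,\zeta_f]$ to $[0,2\zeta_f]$, keeping $\theta$ and $\kappa$ positive. Equations (2) state that $\beta$ is constant along $e_+$ and $\alpha$ is constant along $e_-$, where $e_\pm=(\cosh(Y\pm\theta),\sinh(Y\pm\theta))$.

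The right edge emits a fan of straight lines of direction $e_-$, with $\beta=0$ and $0\le\alpha\le2\zeta_f$. They do not cross, since $\partial_\alpha(Y-\theta)=\kappa>0$. End each line at the proper length $\rho(\alpha)$ given by $d\rho/d\alpha=\kappa\rho\coth2\theta$ and $\rho(0)=d/\sinh\theta|_{\zeta=0}$. The end points trace a curve with tangent $(\kappa\rho/\sinh2\theta)\,e_+$. The left fan is the mirror image.

Between the fans, set $\partial_\alpha(t,z)=Pe_+$ and $\partial_\beta(t,z)=Qe_-$ on the square $[0,2\zeta_f]^2$. The mixed derivatives agree if

$$\partial_\beta P=\kappa\,\frac{P\cosh2\theta+Q}{\sinh2\theta},\qquad \partial_\alpha Q=\kappa\,\frac{Q\cosh2\theta+P}{\sinh2\theta}. \tag{18}$$

This linear system has positive coefficients, and the fans supply positive data on the axes. Picard iteration therefore converges to a solution with $P,Q>0$.

It follows that $t$ increases in both $\alpha$ and $\beta$, so its level sets are connected arcs. On each arc $dz/d\alpha=P\sinh2\theta/\cosh(Y-\theta)>0$. The map $(\alpha,\beta)\mapsto(t,z)$ is thus one-to-one with a $C^1$ inverse. At any time, the fan lines that have not yet ended lie outside the corresponding arc, because $\kappa>0$. Restricting to $\zeta\le\zeta_f$ gives the required flow.

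## 3. Allowed range of square speed of sound and related explanation

We first ask what an extracted constant means when the true sound speed varies. Assume $b\ge0$, as holds for direct hadrons. Equation (10) then gives $V'\ge0$. For two equations of state with $c_1(x)\le c_2(x)$, the difference $U=V_2'-V_1'$ satisfies

$$U'+(1-c_2^2)U=(c_2^2-c_1^2)(2+V_1')\ge0,\qquad U(0)=0. \tag{19}$$

Hence $V_2(X)\ge V_1(X)$, with equality only if $c_1=c_2$ on $[0,X]$.

In particular, $V_c(X)$ is continuous and strictly increasing in the constant $c$. For a uniform state, the equation $\sigma^2-\sigma_0^2=V_{c_{\rm eff}}(X)$ therefore has exactly one solution, and

$$\min_{[0,X]}c_s^2\le c_{\rm eff}^2\le\max_{[0,X]}c_s^2. \tag{20}$$

*The value extracted with Eq. (13) is one that the matter actually takes during its expansion.* Likewise, if $c_s^2\le1/3$ throughout, then

$$a+b\left(1-e^{-X}\right)<\sigma^2-\sigma_0^2\le a+X-\tfrac32(1-b)\left(1-e^{-2X/3}\right). \tag{21}$$

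This range is sharp, since every value in it is produced by a slab with some constant $c_s^2\in(0,1/3]$.

Next we eliminate $X$ in favor of the energy loss. Suppose that the fluid receives the energy $k\sqrt{s_{NN}}$ and yields $\bar N$ hadrons of the chosen species, both per participant pair. Its energy per unit entropy, in units of the freeze-out value, is

$$R=\frac{E/S}{\varepsilon_f/s_f}=\frac{n_h}{\varepsilon_f}\,\frac{k\sqrt{s_{NN}}}{\bar N}. \tag{22}$$

The initial volume does not appear. For the slab, $R=h(X)$ with $h=(\varepsilon/s)/(\varepsilon_f/s_f)$. If $p=c^2\varepsilon$ with constant $c$, then $X=\ln R/c^2$, and Eq. (13) is the exact relation among $\sigma$, $k$, $\sqrt{s_{NN}}$, $\bar N$ and $c_s^2$.

For a general equation of state, let $w=p/\varepsilon$. Then $(\ln h)'=w$ and $w'=(c^2-w)(1+w)$. Combining these with Eq. (9), the function $Z=V'/2-w$ obeys

$$Z'+(1-c^2)Z=w^2,\qquad V(X)=a+2\ln R+2\int_0^XZ\,dx. \tag{23}$$

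Assume $b\ge2w_f\ge0$. For the pions mentioned above, this holds whenever $0\le w_f\le1/3$. Then $Z(0)\ge0$, and Eq. (23) gives $Z\ge0$ everywhere.

Suppose also that $c^2$ and $w_f$ do not exceed some number $c_+^2<1$. The equation for $w$ then gives $0\le w\le c_+^2$. Integrating the first relation in Eq. (23),

$$(1-c_+^2)\int_0^XZ\,dx\le Z(0)+\int_0^Xw^2dx\le Z(0)+c_+^2\ln R.$$

We conclude that

$$a+2\ln R\;\le\;\sigma^2\;\le\;a+\frac{2\ln R+b-2w_f}{1-c_+^2}. \tag{24}$$

*This is the relation between width and energy loss that replaces $\sigma=L/6$.* The lower bound does not involve the sound speed at all. For $c_s^2\le1/3$, the coefficient of $\ln R$ is confined between 2 and 3.

Both coefficients in Eq. (24) are optimal, because $\sigma^2/\ln R\to2/(1-c^2)$ as $X\to\infty$ at constant $c$, and $c$ can be arbitrarily small. The upper bound also holds for any density profile initially at rest, since then $\langle\ln h\rangle_0\le\ln\langle h\rangle_0=\ln R$.

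These results show three ways in which an extracted value can exceed 1/3 although the matter does not.

The first is the ansatz $\sigma=L/6$. If $\bar N$ does not fall with energy, Eq. (24) allows $\sigma^2$ to grow at most like $\ln\gamma$. At fixed $k$, however, $(L/6)^2$ grows like $(\ln\gamma)^2/9$. Inserted in Eq. (1), it drives $c_s^2$ to 1 for purely kinematic reasons. For $k=0.5$, the value 1/3 is crossed at $\ln\gamma\approx9$, or $\sqrt{s_{NN}}\approx15$ TeV. This accounts for the crossing found in Ref. [8].

The second is the omission of the terms in Eq. (13) that are not linear in $X$. If the exact conformal width (14) is analyzed with the linear term alone, even with the correct $X$, the result is

$$c_{\rm app}^2=\frac{X+\pi^2/12}{3X+\pi^2/12}. \tag{25}$$

This lies strictly between 1/3 and 1/2 for every $X>\pi^2/12$.

The third is incomplete stopping. Ignoring $\sigma_0^2$ in Eq. (11) raises the extracted value, because $V_c$ increases with $c$.

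Reduced dimensionality of the expansion, by contrast, does not raise it. The flow behind Eq. (14) is strictly one-dimensional, yet Eq. (12) returns exactly 1/3. In the rule $c_s^2=1/d$ for a massless gas, $d$ counts the directions of thermal motion rather than those of collective flow.

The uncertainty from stopping can be removed by using two species with $b_1\ne b_2$ that freeze out together. For any comoving initial state, both $\sigma_0^2$ and the double integral in Eq. (10) cancel in the difference of their variances. This leaves

$$\bar\ell\equiv\frac{(\sigma_1^2-a_1)-(\sigma_2^2-a_2)}{b_1-b_2}=\langle\ell(x)\rangle_0. \tag{26}$$

Define the weighted mean $\overline{c_s^2}=\langle\int_0^xc^2\,dx_1/\mu\rangle_0/\bar\ell$, whose weight is largest near freeze-out. Since $\int_0^x(1-c^2)\,dx_1/\mu=1-1/\mu(x)$, we have

$$\overline{c_s^2}=1-\frac{1-\langle1/\mu\rangle_0}{\bar\ell}>1-\frac1{\bar\ell}. \tag{27}$$

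*Therefore $c_s^2\le1/3$ requires $\bar\ell<3/2$, for every energy loss and every comoving initial profile.* In that case $1/\mu\le(s_f/s)^{2/3}$, so $1-1/\bar\ell$ approaches $\overline{c_s^2}$ for dense initial states.

Finally, the full distribution contains enough information to separate the equation of state from the initial state. Consider shock-free flows from uniform initial states, with $c\in C^2[0,X]$ and known freeze-out conditions. Regard $X$, the function $c(x)$, and the initial distribution of entropy in $Y$ as unknown. *All three are uniquely determined by either of the following: (i) the normalized rapidity distributions of two species with $b_1\ne b_2$; (ii) the normalized rapidity distribution of one directly emitted species with $m>0$ and Boltzmann statistics.*

To prove this, write Eq. (5) as

$$(\mu F')'=\lambda^2c^2\mu F. \tag{28}$$

Let $F_1$ and $F_2$ be its solutions with $(F,F')=(1,0)$ and $(0,1)$ at $x=0$. Set $\varphi(\lambda)=F_1(X)$, $\psi(\lambda)=F_2(X)$ and $M_0(\lambda)=\langle e^{\lambda Y}\rangle_0$. These functions are entire, and $M_0(0)\psi(0)=\ell(X)>0$. Equation (7) becomes

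$$M=A\Phi+\lambda B\Psi,\qquad \Phi=M_0\varphi,\quad\Psi=M_0\psi. \tag{29}$$

The first step is to recover $\Phi$ and $\Psi$. In case (i), Eq. (29) is a pair of linear equations with determinant $(b_2-b_1)\lambda^2/2+o(\lambda^2)$. It fixes $\Phi$ and $\Psi$ for small imaginary $\lambda\ne0$, and hence everywhere.

In case (ii), Eq. (16) turns Eq. (29) into

$$M=A\left(\Phi+\tfrac12\lambda^2\Psi\right)-\tfrac12\lambda^2\hat H\Psi. \tag{30}$$

By Eq. (5), the logarithmic derivative of $c^2|F|^2+|G|^2$ is at most $\text{const}+2|\mathrm{Re}\,\lambda|$. Since $Y$ is bounded, $\Phi$ and $\lambda\Psi$ are then bounded by $C_1e^{C_2|\mathrm{Re}\,\lambda|}$. By the Paley–Wiener–Schwartz theorem, they and their polynomial multiples are two-sided Laplace transforms of compactly supported distributions.

Suppose that two models give the same $M$. Let $\nu_1$ and $\nu_2$ be the distributions whose transforms are the differences of $\Phi+\lambda^2\Psi/2$ and of $\lambda^2\Psi/2$ between the two models. Equation (30) gives the identity of convolutions $g*\nu_1=H*\nu_2$. By Eq. (15), both $H$ and $g-2CT^3\,\mathrm{sech}^2\xi$ are entire. Hence $\mathrm{sech}^2*\nu_1$ extends to an entire function of $y$.

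For large $|\mathrm{Re}\,y|$, this function is given by the convolution itself. There it has period $i\pi$ and tends uniformly to zero. It is therefore periodic everywhere and bounded, and it vanishes by Liouville's theorem. The Fourier transform of $\mathrm{sech}^2$ has no real zeros, so $\nu_1=0$. Then $H*\nu_2=0$. Since $\hat H(0)>0$ and the transform of $\nu_2$ is entire, $\nu_2=0$ as well. The two models thus have the same $\Phi$ and $\Psi$.

The second step uses the ratio $\Phi/\Psi=\varphi/\psi$, from which the initial profile cancels. Put $r=\int_0^xc\,dx_1$, $I=c\mu$ and $\chi=\sqrt I\,F$. Equation (28) becomes

$$-\frac{d^2\chi}{dr^2}+q\chi=-\lambda^2\chi,\qquad q=\frac1{\sqrt I}\frac{d^2\sqrt I}{dr^2},\qquad 0\le r\le r(X). \tag{31}$$

We use the Borg–Marchenko theorem [21] in the following form. Let $q$ be real and continuous on a finite interval, and let $\chi$ be a nonzero solution that vanishes at the right end. Then the Weyl function $W(\lambda)=(d\ln\chi/dr)_{r=0}$ determines both the length of the interval and $q$. Moreover, $W=-\lambda+o(1)$ as $\lambda\to+\infty$.

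The solution that vanishes at $x=X$ is $F=\psi F_1-\varphi F_2$. With $j=\tfrac12(d\ln I/dr)_{r=0}$, this gives

$$\frac{\varphi}{\psi}=c(0)\left[j-W(\lambda)\right]=c(0)(\lambda+j)+o(1). \tag{32}$$

The asymptotic behavior of the known ratio fixes $c(0)$ and $j$. The ratio then fixes $W$, and so $r(X)$ and $q$. The function $\sqrt I$ follows from the linear equation that defines $q$, with initial data given by $I(0)=c(0)$ and $j$. Next, $\mu$ is the unique solution of

$$\frac{d\mu}{dr}=\frac{\mu^2}{I}-I,\qquad\mu(0)=1. \tag{33}$$

We then recover $c=I/\mu$, $x=\int_0^rdr_1/c$ and $X$. Lastly, $M_0=\Phi/\varphi$ gives the initial profile. This completes the proof.

The scope of these results should be kept in mind. They are exact within ideal longitudinal hydrodynamics, and they do not include transverse flow, shocks, or viscosity, which is known to affect rapidity spectra [24]. The width $\sigma$ is the true standard deviation over all rapidities, which can differ from a fitted Gaussian width. The uniqueness theorem concerns exact spectra and gives no stability estimate. Its proof uses analytic continuation, so Eqs. (24) and (27) are better suited to data with finite errors. No fit to data is attempted here.

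## 4. Summary

For ideal, shock-free longitudinal flow, a family of conserved currents matched to the Cooper–Frye formula gives the hadron rapidity distribution for any equation of state. The variance obeys a linear differential equation, which yields the local square speed of sound in closed form.

The constant extracted from the exact width always lies between the smallest and largest values of $c_s^2$ reached by the matter, and Eq. (21) is the sharp range of widths for $c_s^2\le1/3$. For Landau's slab, the energy loss bounds the width through Eq. (24), without reference to the initial volume. Apparent values above 1/3 can result from the ansatz $\sigma=L/6$, from omitted finite-$X$ terms, or from incomplete stopping. The widths of two species provide a test that is independent of stopping.

For uniform initial states, the rapidity distribution of one directly emitted massive Boltzmann species uniquely determines $c_s^2$ at every density between freeze-out and the initial state, together with the initial density and the initial rapidity profile.

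### Data Availability Statement

This work is analytical, and no data sets or simulations were produced.
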